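\documentclass[a4paper,10pt,leqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[shortlabels]{enumitem}
\usepackage[breaklinks]{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}[subsection]{Definition}
\newtheorem{Convention}[subsection]{Convention}
\newtheorem{Construction}[subsection]{Construction}
\newtheorem{Example}[subsection]{Example}
\newtheorem{Remark}[subsection]{Remark}
\theoremstyle{plain}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Corollary}[subsection]{Corollary}
\newtheorem*{sTheorem}{Theorem}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Hom}{Hom}
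\DeclareMathOperator{\Fun}{Fun}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\DD}{\mathbb{D}}
\setlist[enumerate,1]{(1)}
\setlist{nosep}

\begin{document}
\numberwithin{equation}{subsection}
\title{Periodic coefficients and trace formulas for Deligne-Mumford stacks
with arbitrary inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
With $\ell$-torsion or $\ell$-adic integral coefficients, finiteness of
\'etale cohomology fails for Deligne-Mumford stacks whose stabilizers have
order divisible by $\ell$, and the Lefschetz-Verdier formula of Zheng excludes
such stacks. We show that no restriction on the stabilizers is needed for
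sheaves of $K(n)$-local or $T(n)$-local spectra, such as $\ell$-adic
$K$-theory and Morava $E$-theory. For these coefficients we prove that
$f_!=f_*$ for every proper morphism, that the six operations preserve
constructibility, and that the Lefschetz-Verdier formula holds. We then prove
Deligne's conjecture on correspondences twisted by Frobenius, and in
particular a Grothendieck-Lefschetz trace formula, without inverting $\ell$.
\end{abstract}

\section*{Introduction}
In \cite{Zheng}, Zheng developed the six operations and a Lefschetz-Verdier
formula for Deligne-Mumford stacks. For coefficients in $\Z/\ell^r$ or
$\Z_\ell$, his formula requires the stabilizers to have order prime to $\ell$.
Some hypothesis is unavoidable. The stack $B(\Z/\ell)$ is smooth and proper,
but it has cohomology with coefficients in $\F_\ell$ in every nonnegative
degree, so that even the identity has no trace. One can define $f_!$ for such
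stacks by descent \cite{LZ}, but it differs from $f_*$ for proper $f$ and does
not preserve bounded complexes. The usual remedy is to invert $\ell$, which
discards the torsion. The difficulty arises at small primes for the moduli
stacks of curves and of abelian varieties.

In this article, we remove the hypothesis on the stabilizers by a different
change of coefficients. Fix $n\ge 1$ and let $K(n)$ be Morava $K$-theory at
$\ell$. Let $\Lambda$ be a $K(n)$-local commutative ring spectrum. Examples are
$\ell$-adic complex $K$-theory, for which $n=1$ and $\pi_0\Lambda=\Z_\ell$, and
Morava $E$-theory $E_n$. Let $k$ be an algebraically closed field in which
$\ell$ is invertible. By a stack we mean a separated Deligne-Mumford stack of
finite type over $k$. We let $D(X)$ denote the $\infty$-category of \'etale
hypersheaves of $K(n)$-local $\Lambda$-modules on a stack $X$, and
$D_c(X)\subset D(X)$ the subcategory of constructible objects (Definition
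\ref{d.cons}). The following combines Theorems \ref{t.proper}, \ref{t.cons} and
\ref{t.lv}.

\begin{sTheorem}\leavevmode
\begin{enumerate}
\item For every proper morphism of stacks $f$, the functor $f_!$ is right
adjoint to $f^*$.
\item The six operations preserve $D_c$, and Verdier duality is an
anti-equivalence of $D_c(X)$. In particular, $R\Gamma(X,F)$ and
$R\Gamma_c(X,F)$ are dualizable for $F\in D_c(X)$.
\item Trace classes of cohomological correspondences on objects of $D_c$
commute with arbitrary proper pushforward.
\end{enumerate}
\end{sTheorem}

By (1), a finite groupoid $A$ has an integration map
$\int_A\colon \Lambda^0(A)\to \pi_0\Lambda$. It takes the place of the sum
weighted by $1/\#\Aut$, which has no meaning when $\ell$ is not invertible. Our
main result is the following form of Deligne's conjecture (Theorem
\ref{t.deligne}).

\begin{sTheorem}
Let $k=\overline{\F}_q$. Let $(b_1,b_2)\colon B\to X\times X$ be a morphism of
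stacks defined over $\F_q$, with $b_1$ proper and $b_2$ quasi-finite. There
exists $m_0$, independent of $\ell$, $n$ and $\Lambda$, with the following
property. For $m\ge m_0$, the fixed point stack $\Fix_m$ of $(\Fr^m b_1,b_2)$
has dimension $\le 0$, and for every $F\in D_c(X)$ and every
$u\colon (\Fr^m b_1)^*F\to b_2^!F$ we have
\[\Tr(u\mid R\Gamma_c(X,F))=\int_{y\in \Fix_m(k)}\Tr(u_y\mid F_{b_2(y)})
\quad\text{in $\pi_0\Lambda$}.\]
If $b_1=b_2=\id$, we can take $m_0=1$.
\end{sTheorem}

For the constant sheaf $E_n$ on a stack $X$ defined over $\F_q$, this reads
(Corollary \ref{c.E})
\[\Tr(\Fr\mid R\Gamma_c(X,E_n))=\sum_{x\in X(\F_q)/\simeq}
\frac{\#\Hom(\Z_\ell^n,\Aut(x))}{\#\Aut(x)}.\]
Setting $n=0$ formally gives Behrend's formula with rational coefficients
\cite{Behrend}.

Let us indicate what is borrowed. The input from homotopy theory is the
vanishing of the Tate construction, due to Greenlees, Hovey and Sadofsky
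\cite{GS}, \cite{HSa} for $K(n)$ and to Kuhn \cite{Kuhn} for $T(n)$. It was used
to prove Poincar\'e duality for differentiable orbifolds by Cheng \cite{Cheng}
and by Abouzaid and Blumberg \cite{AB}. Trace formulas for finite groupoids in
this setting are due to Carmeli, Cnossen, Ramzi and Yanovski \cite{CCRY}. Our
proof of the first theorem is largely formal, given Tate vanishing and the
categorical methods of Lu and Zheng \cite{LuZ} and of Heyer and Mann
\cite{HM}. Deligne's conjecture with classical coefficients was proved by Pink
\cite{Pink} under a hypothesis of resolution of singularities, and in general
by Fujiwara \cite{Fujiwara} and Varshavsky \cite{Var}. Olsson \cite{Olsson}
treated stacks with rational coefficients, and Jin \cite{Jin} treated
contracting correspondences for motivic spectra on schemes. We follow
Varshavsky's reduction to contracting correspondences. For these we separate
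the correspondence from the diagonal by a blow-up, as Pink does. The
sheaf-theoretic input is then the vanishing of a single functor (Lemma
\ref{l.corner}). Unlike an identity between traces, such a statement passes
from $\F_\ell$ to spectra.

The scope of the results is limited in one plain respect: they concern periodic
coefficients, and they do not give a trace formula for the ordinary
cohomology with coefficients in $\Z/\ell^r$ of a stack with $\ell$-torsion in
its stabilizers.

The article is organized as follows. Section~\ref{s.1} fixes the coefficients
and states the formalism that we take from the literature. In
Section~\ref{s.2} we treat proper morphisms, and in Section~\ref{s.3}
constructible sheaves. Section~\ref{s.4} contains the Lefschetz-Verdier
formula. In Section~\ref{s.5} we compute local terms of contracting
correspondences, and in Section~\ref{s.6} we deduce the trace formula.

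\section{Sheaves with spectral coefficients}\label{s.1}
In this section, we introduce the coefficients and prove a lemma that reduces
vanishing statements on algebraic spaces to the case of $\F_\ell$. Throughout
the article, $k$ is an algebraically closed field and $\ell$ is a prime
invertible in $k$. Categories are $\infty$-categories and functors are derived.

\begin{Definition}
A \emph{coefficient category} is a stable presentably symmetric monoidal
category $\cC$, with unit $\Lambda$, for which there exists a finite spectrum
$V$ killed by a power of $\ell$ such that $\Lambda\otimes V$ is a compact
generator of $\cC$. We say that a finite group $G$ is \emph{admissible} for
$\cC$ if the norm map $M_{hG}\to M^{hG}$ is an isomorphism for every
$M\in\Fun(BG,\cC)$.
\end{Definition}

Subgroups and finite products of admissible groups are admissible. Groups of
order prime to $\ell$ are always admissible. We will use the fact that $V$ is a
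retract of $V\otimes V^\vee\otimes V$, and similarly for $V^\vee$.

\begin{Example}\label{e.coef}\leavevmode
\begin{enumerate}
\item Let $n\ge1$, let $\Lambda$ be a $K(n)$-local commutative ring spectrum,
and let $\cC$ be the category of $K(n)$-local $\Lambda$-modules. We can take
for $V$ any finite spectrum of type $n$ \cite[Section 7]{HSt}. \emph{Every}
finite group is admissible \cite{GS}, \cite{HSa}. The same holds with $T(n)$ in
place of $K(n)$ \cite{Kuhn}.
\item The derived category of $\Z/\ell^r$ and the category of $\ell$-complete
spectra are coefficient categories, with $V=\Sph/\ell$. The group $\Z/\ell$ is
not admissible for them.
\end{enumerate}
\end{Example}

\begin{Convention}
We fix $\cC$ and $V$. By a \emph{stack} we mean a separated Deligne-Mumford
stack of finite type over $k$ whose stabilizers are admissible. In Example
\ref{e.coef} (1) the last condition is empty. A \emph{space} is a separated
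algebraic space of finite type over $k$. Stacks are stable under fiber products
and have finite diagonal.
\end{Convention}

\begin{Construction}\label{c.six}
Let $\Shv(X)$ denote the category of $\ell$-complete \'etale hypersheaves of
spectra on a stack $X$. For schemes, Bachmann's rigidity theorem \cite{Bachmann}
identifies $\Shv(X)$ with the $\ell$-completion of the \'etale motivic stable
homotopy category. The latter has six operations \cite{Ayoub}, which extend to
stacks by descent (\cite{LZ}, \cite[Appendix A]{Khan}, \cite[Section
3.4]{HM}). Thus $\Shv$ is a six-functor formalism in the sense of \cite{HM}. In
particular, $f_!$ is defined for every morphism of stacks $f$, has a right
adjoint $f^!$, and satisfies base change and the projection formula. Moreover:
\begin{itemize}
\item[(a)] $\Shv$ satisfies \'etale descent, and $f_!$ is left adjoint to $f^*$
for $f$ \'etale, not necessarily representable.
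\item[(b)] For $f$ proper and \emph{representable}, $f_!$ is right adjoint to
$f^*$, compatibly with base change and the projection formula.
\item[(c)] For $f$ smooth, $f^!\simeq \omega_f\otimes f^*$, where $\omega_f$ is
invertible and commutes with base change.
\item[(d)] For a closed immersion $i$ with open complement $j$, there are fiber
sequences $j_!j^*\to\id\to i_*i^*$ and $i_*i^!\to \id\to j_*j^*$.
\end{itemize}
We put $D(X)=\Shv(X)\otimes\cC$, the tensor product of presentable categories.
This is the category of hypersheaves with values in $\cC$. It is again a
six-functor formalism. Properties (a)--(d) persist, because they can be
expressed by adjunctions and cofiber sequences of colimit-preserving functors.
For descent, note that a limit along the functors $u^*$ with $u$ \'etale is the
colimit along the functors $u_!$.

For $a\colon X\to\Spec k$ we write $R\Gamma(X,-)=a_*$, $R\Gamma_c(X,-)=a_!$,
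$K_X=a^!\Lambda$ and $\DD=\cHom(-,K_X)$. We write $H^0(X,F)$ for
$\pi_0\Hom(\Lambda,F)$.
\end{Construction}

\begin{Remark}\label{r.HM}
We recall two notions from \cite[Sections 4.4, 4.5]{HM}, valid in any
six-functor formalism. Stacks over a stack $S$ form a $2$-category of
\emph{kernels}, in which the category of morphisms from $X$ to $Y$ is
$D(X\times_S Y)$.
\begin{enumerate}
\item A morphism $f\colon X\to S$ is \emph{prim} if the kernel $\Lambda\in D(X)$
that induces $f^*$ has a right adjoint. Prim morphisms are stable under
composition and base change, and being prim is \'etale local on $S$. For $f$
prim, we have $f_*\simeq f_!(\delta_f\otimes-)$, where
$\delta_f=p_{2*}\Delta_{f!}\Lambda$, and $f_*$ satisfies base change and the
projection formula. Property (b) above says that proper representable morphisms
are prim.
\item For $F,G\in D(X)$, there is a natural map on $X\times X$
\begin{equation}\label{e.kappa}
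\DD F\boxtimes G\to \cHom(p_1^*F,p_2^!G).
\end{equation}
The object $F$ is \emph{suave} if it is a left adjoint as a kernel from $X$ to
$\Spec k$. This holds if and only if \eqref{e.kappa} is an isomorphism for all
$G$. In this case $\DD F$ is the right adjoint, it is suave, and
$F\simeq\DD\DD F$.
\end{enumerate}
\end{Remark}

Spaces have finite $\ell$-cohomological dimension. Hence, for a morphism of
spaces $f$, the functor $f_*$ on $\Shv$ preserves colimits, and it preserves
bounded below objects killed by a power of $\ell$. It follows that $f_*$ on $D$
is obtained from it by extension of scalars, and preserves colimits.

\begin{Lemma}\label{l.red}
Let $X_1$, $X_2$, $Y$ be spaces and let
$\Phi\colon \Shv(X_1)\times\Shv(X_2)\to\Shv(Y)$ be a functor preserving colimits
in each variable. Assume that $\Phi$ carries pairs of bounded below objects
killed by a power of $\ell$ to bounded below objects. If the extension of scalars
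of $\Phi$ to $\F_\ell$ vanishes on
$D^b_c(X_1,\F_\ell)\times D^b_c(X_2,\F_\ell)$, then $\Phi=0$. In particular,
its extension of scalars to $\cC$ vanishes.
\end{Lemma}

\begin{proof}
The category $\Shv(X_i)$ is generated by the objects $F_i=u_{i!}(\Sph/\ell)$,
where $u_i$ is \'etale with affine source. The sheaf $M=\Phi(F_1,F_2)$ is bounded
below and killed by a power of $\ell$, and $M\otimes\F_\ell=0$. By the Hurewicz
theorem its stalks vanish. Since $M$ is hypercomplete, $M=0$.
\end{proof}

\begin{Corollary}[K\"unneth formulas]\label{c.kun}
Let $f\colon X\to Y$ be a morphism of spaces, let $T$ be a space, and let
$F\in D(X)$, $G\in D(T)$.
\begin{enumerate}
\item The map $f_*F\boxtimes G\to (f\times\id)_*(F\boxtimes G)$ is an
isomorphism.
\item The map $K_X\boxtimes G\to p_2^!G$ is an isomorphism.
\end{enumerate}
\end{Corollary}

\begin{proof}
For (1), apply Lemma \ref{l.red} to the fiber of the map. The case of $\F_\ell$
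is \cite[III 1.6]{SGA5}; see also \cite[Section 8]{Zheng}. Assertion (2) is
\'etale local, so we may assume that $X$ is closed in $\A^N$. It holds for
$\A^N$ by (c). It then holds for $X$ by (d) and by (1), applied to the open
complement of $X$.
\end{proof}

\section{Operations on $D(X)$}\label{s.2}
In this section, we show that proper morphisms of stacks behave like proper
morphisms of schemes. This is the only place where admissibility is used.

Recall that a stack $X$ has a coarse space $\pi\colon X\to X_0$, with $\pi$
proper. \'Etale locally on $X_0$ we have $X=[U/G]$, where $G$ is a stabilizer of
$X$ and $U\to X_0$ is finite \cite[Lemma 2.2.3]{AV}.

\begin{Proposition}\label{p.cont}
For every morphism of stacks $f\colon X\to Y$, the functors $f_*$ and $f^!$
preserve colimits. The objects $u_!(\Lambda\otimes V)$, for $u\colon U\to X$
\'etale with $U$ an affine scheme, are compact generators of $D(X)$.
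\end{Proposition}

\begin{proof}
For $u$ as in the statement, the functors $R\Gamma(U,u^*-)$ are jointly
conservative and preserve limits and colimits. This gives the second assertion.
It also shows that the norm map of an admissible group is an isomorphism in
$D(X)$.

Next we show that $R\Gamma(X,-)=R\Gamma(X_0,\pi_*-)$ preserves colimits. It
suffices to treat $\pi_*$, and the question is \'etale local on $X_0$. Thus let
$X=[U/G]$ and let $p\colon U\to X_0$ be the projection. By descent,
\[\pi_*F\simeq (p_*(F|_U))^{hG}\simeq (p_*(F|_U))_{hG},\]
and the last functor preserves colimits. For general $f$ and for $W\to Y$ \'etale
with $W$ affine, we have $R\Gamma(W,f_*F)\simeq R\Gamma(X\times_YW,F)$. Hence
$f_*$ preserves colimits.

By (a), the assertion for $f^!$ is \'etale local on $X$ and $Y$. We may therefore
assume that $f$ is a closed immersion of schemes followed by a smooth morphism.
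We conclude by (c), (d) and the case of $j_*$.
\end{proof}

It follows that $-\otimes V$ is conservative on $D(X)$. Indeed, $F\otimes V=0$
implies $F\otimes V^\vee=0$, so that there are no nonzero maps from the
generators to $F$.

\begin{Theorem}\label{t.proper}
Every proper morphism of stacks $f\colon X\to Y$ is prim, and $f_*\simeq f_!$.
In particular, $f_*$ satisfies base change and the projection formula.
\end{Theorem}

\begin{proof}
First let $f\colon BG\to\Spec k$, with $G$ admissible. We have
$D(BG)=\Fun(BG,\cC)$ and $D(BG\times BG)=\Fun(BG\times BG,\cC)$. Thus kernels
between the objects $BG$ and $\Spec k$ are the same as colimit-preserving
$\cC$-linear functors. The right adjoint $(-)^{hG}$ of $f^*$ preserves colimits
by admissibility. It is $\cC$-linear, because the projection formula holds for
dualizable objects and these generate $\cC$. Hence $f$ is prim.

In general, by Remark \ref{r.HM} (1), we may assume that $Y$ is a scheme. Then
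$f$ is the composite of $\pi\colon X\to X_0$ and a proper morphism of spaces, so
it suffices to show that $\pi$ is prim. Localizing on $X_0$, we may assume
$X=[U/G]$. Then $\pi$ is the composite
\[[U/G]\to X_0\times BG\to X_0.\]
The first morphism is finite, since its base change to $X_0$ is $U\to X_0$. The
second is a base change of $BG\to\Spec k$. Therefore $f$ is prim.

Finally, $\Delta_f$ is finite, so that
$\delta_f=p_{2*}\Delta_{f*}\Lambda\simeq\Lambda$.
\end{proof}

\begin{Remark}\label{r.unit}
The counit $f^*f_!\to\id$ of this adjunction is induced by the map of kernels
$\Lambda\to\Delta_{f*}\Lambda=\Delta_{f!}\Lambda$. These maps are compatible with
base change and composition, as they are units for finite morphisms. Since a
counit determines the unit, the units $\Lambda\to f_!\Lambda$ for proper $f$ are
compatible with base change and composition as well.
\end{Remark}

\begin{Construction}\label{c.int}
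For $f\colon X\to Y$ proper, the map $f_*K_X\simeq f_!f^!K_Y\to K_Y$ induces
\[f_!\colon H^0(X,K_X)\to H^0(Y,K_Y).\]
For $Y=\Spec k$ we denote this map by $\int_X$. A finite groupoid $A$ with
admissible automorphism groups is a proper \'etale stack with $K_A=\Lambda$. We
thus obtain $\int_A\colon H^0(A,\Lambda)\to\pi_0\Lambda$, where $\pi_0\Lambda$
denotes $\pi_0\Hom_\cC(\Lambda,\Lambda)$.
\end{Construction}

\section{Operations on $D_c(X)$}\label{s.3}
In this section, we prove finiteness and biduality.

\begin{Definition}\label{d.cons}
We say that $F\in D(X)$ is \emph{constructible} if $F\otimes V$ is compact. We let
$D_c(X)$ denote the thick subcategory of constructible objects.
\end{Definition}

\begin{Theorem}\label{t.cons}\leavevmode
\begin{enumerate}
\item An object of $D(X)$ is constructible if and only if it is suave. In
particular, $D_c(\Spec k)$ consists of the dualizable objects of $\cC$.
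\item The functor $\DD$ preserves $D_c(X)$, and $F\simeq \DD\DD F$ for
$F\in D_c(X)$.
\item The categories $D_c$ contain $\Lambda$ and are preserved by $f^*$, $f_*$,
$f_!$, $f^!$, $\otimes$ and $\cHom$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Proposition \ref{p.cont}, $f^*$ and $f_!$ preserve compact objects, hence
constructible objects. In particular $\Lambda$ is constructible. The tensor
product of two of the generators in Proposition \ref{p.cont} is compact, so
compact objects are stable under $\otimes$. As $F\otimes G\otimes V$ is a retract
of $(F\otimes V)\otimes(G\otimes V)\otimes V^\vee$, so are constructible objects.

Let $F$ be constructible. To prove that \eqref{e.kappa} is an isomorphism, we may
pass to an \'etale presentation and assume that $X$ is an affine scheme. Since
tensoring with $V^\vee$ is conservative, we may replace $F$ by the compact object
$F\otimes V$. The latter lies in the thick subcategory generated by the objects
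$u_!\Lambda$, with $u\colon U\to X$ \'etale and $U$ affine. For $F=u_!\Lambda$,
the map \eqref{e.kappa} is
\[u_*K_U\boxtimes G\to (u\times\id)_*p_2^!G,\]
which is an isomorphism by Corollary \ref{c.kun}.

Conversely, let $F$ be suave. Applying $\Delta^!$ to \eqref{e.kappa} gives
$\cHom(F,G)\simeq\Delta^!(\DD F\boxtimes G)$. Hence
\[\Hom(F\otimes V,G)\simeq
\Hom_\cC\bigl(\Lambda\otimes V,R\Gamma(X,\Delta^!(\DD F\boxtimes G))\bigr).\]
By Proposition \ref{p.cont} this preserves colimits in $G$. Thus $F$ is
constructible. This proves (1), and (2) follows from Remark \ref{r.HM} (2).

By biduality, on constructible objects we have $f_*\simeq\DD f_!\DD$,
$f^!\simeq\DD f^*\DD$ and $\cHom(F,G)\simeq\DD(F\otimes\DD G)$. This proves the
rest of (3).
\end{proof}

\begin{Corollary}[Poincar\'e duality]
Let $X$ be a smooth proper stack and let $F\in D(X)$ be dualizable. Then $K_X$ is
invertible, and $R\Gamma(X,F)$ is dualizable with dual
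$R\Gamma(X,F^\vee\otimes K_X)$.
\end{Corollary}

\begin{proof}
The object $F\otimes V$ is the tensor product of a dualizable object and a compact
object, so $F$ is constructible. Now apply Theorems \ref{t.proper} and
\ref{t.cons}, and the adjunction between $a_!$ and $a^!$.
\end{proof}

\section{Lefschetz-Verdier formula}\label{s.4}
In this section, we define trace classes and prove that they commute with proper
pushforward and are additive. The constructions are those of \cite[III]{SGA5},
\cite[Section 1]{Var} and \cite[Sections 7, 8]{Zheng}.

\begin{Construction}\label{c.tr}
Let $b=(b_1,b_2)\colon B\to X\times X$ be a morphism of stacks, which we call a
\emph{correspondence}. Put $\Fix(b)=B\times_{X\times X}X$ and let
$e\colon\Fix(b)\to X$ be the projection. Let $F\in D_c(X)$. A
\emph{$b$-morphism} is a map $u\colon b_1^*F\to b_2^!F$. By Theorem \ref{t.cons}
(1),
\[\cHom(b_1^*F,b_2^!F)\simeq b^!\cHom(p_1^*F,p_2^!F)\simeq b^!(\DD F\boxtimes F).\]
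Thus $u$ corresponds to a map $[u]\colon b_!\Lambda\to\DD F\boxtimes F$. We define
$\tr(u)\in H^0(\Fix(b),K_{\Fix(b)})$ to be adjoint to the composite
\[e_!\Lambda\simeq\Delta^*b_!\Lambda\xrightarrow{\Delta^*[u]}\DD F\otimes F\to K_X.\]
This class commutes with restriction to open substacks of $B$.
\end{Construction}

\begin{Construction}
Let $c\colon C\to Y\times Y$ be a second correspondence. Let $f\colon X\to Y$ and
$g\colon B\to C$ be proper morphisms, with an isomorphism
$cg\simeq (f\times f)b$. By Theorem \ref{t.proper}, we have
$f_!\DD F\simeq\DD f_!F$. We define the $c$-morphism $f_!u$ by
\[[f_!u]\colon c_!\Lambda\to c_!g_!\Lambda\simeq(f\times f)_!b_!\Lambda
\xrightarrow{[u]}f_!\DD F\boxtimes f_!F\simeq \DD f_!F\boxtimes f_!F.\]
By adjunction, $f_!u$ is the usual composite
$c_1^*f_!F\to g_!b_1^*F\to g_!b_2^!F\to c_2^!f_!F$, as in \cite[III 3.7]{SGA5}.
\end{Construction}

\begin{Theorem}\label{t.lv}
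The induced morphism $h\colon\Fix(b)\to\Fix(c)$ is proper, and
\[h_!\tr(u)=\tr(f_!u).\]
In particular, if $X$ and $B$ are proper, then
$\Tr(u\mid R\Gamma(X,F))=\int_{\Fix(b)}\tr(u)$.
\end{Theorem}

\begin{proof}
The morphism $h$ is the composite $\Fix(b)\to B\times_{Y\times Y}Y\to\Fix(c)$ of a
base change of the finite morphism $\Delta_f\colon X\to X\times_YX$ and a base
change of $g$. Hence it is proper.

Base change and restriction along $\Delta_f$ define a natural transformation
$\beta\colon\Delta_Y^*(f\times f)_!\to f_!\Delta_X^*$. Let
$e'\colon\Fix(c)\to Y$ be the projection, and consider the diagram
\[\xymatrix{
e'_!\Lambda\ar[r]\ar[rd] & \Delta_Y^*(f\times f)_!b_!\Lambda\ar[r]^-{[u]}\ar[d]^{\beta}
& f_!\DD F\otimes f_!F\ar[d]^{\beta}\ar[r]^-{\sim} & \DD f_!F\otimes f_!F\ar[rd]\\
& f_!e_!\Lambda\ar[r]^-{[u]} & f_!(\DD F\otimes F)\ar[r] & f_!K_X\ar[r] & K_Y.}\]
The left oblique arrow is induced by the unit $\Lambda\to h_!\Lambda$. The triangle
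commutes by Remark \ref{r.unit} and the above factorization of $h$. The square
commutes by naturality of $\beta$. The cell on the right commutes because the
isomorphism $f_!\DD F\simeq\DD f_!F$ is adjoint to the lower pairing. The upper
path from $e'_!\Lambda$ to $K_Y$ is $\tr(f_!u)$ and the lower path is
$h_!\tr(u)$. For the last assertion, take $Y=C=\Spec k$.
\end{proof}

\begin{Example}\label{e.zero}
Let $X$ and $B$ be finite groupoids. Then $K_X=\Lambda$, $b_2^!=b_2^*$, and
$F\in D_c(X)$ is a local system of dualizable objects of $\cC$. A $b$-morphism
$u$ induces an endomorphism $(u_y)$ of the local system $e^*F$ on $\Fix(b)$. By
Construction \ref{c.tr}, $\tr(u)\in H^0(\Fix(b),\Lambda)$ is the trace of this
endomorphism. Thus
\[\Tr(u\mid R\Gamma(X,F))=\int_{y\in\Fix(b)}\Tr(u_y).\]
Compare the induced character formula of \cite{CCRY}. The integrand at $y$ is an
element of $H^0(B\Aut(y),\Lambda)$, and not only of $\pi_0\Lambda$.
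\end{Example}

Let $i\colon Z\to X$ be a closed immersion with open complement $j\colon U\to X$,
and assume $b_2^{-1}(Z)\subset b_1^{-1}(Z)$ as sets. Then $b_{2!}b_1^*j_!j^*F$
vanishes on $Z$. Hence a $b$-morphism $u$ on $F$ extends canonically to the fiber
sequence $j_!j^*F\to F\to i_*i^*F$. We let $u_U$ and $u_Z$ denote the resulting
$b$-morphisms on the outer terms.

\begin{Lemma}\label{l.add}
We have $\tr(u)=\tr(u_U)+\tr(u_Z)$.
\end{Lemma}

\begin{proof}
We use the standard argument with filtered objects. Let
$\cC'=\Fun((\Z,\le),\cC)$, endowed with Day convolution, and consider the
six-functor formalism $D'=D\otimes_\cC\cC'$. The unit functor $\cC\to\cC'$ is
fully faithful. It has two colimit-preserving symmetric monoidal left inverses,
namely the colimit and the direct sum of the graded pieces.

The map $j_!j^*F\to F$ defines a two-step filtered object $F'\in D'(X)$, and $u$
defines a $b$-morphism $u'$ on $F'$. The object $F'$ is suave, being an extension
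of shifts of suave objects coming from $D(X)$. The class $\tr(u')$ is a map
$R\Gamma_c(\Fix(b),\Lambda)\to\Lambda$ in $\cC'$ between objects of $\cC$. Hence
it has the same image under the two left inverses. A change of coefficients
induces a $2$-functor on kernels, so it preserves adjunctions and trace classes.
The two images are therefore $\tr(u)$ and
$\tr(u_U\oplus u_Z)=\tr(u_U)+\tr(u_Z)$.
\end{proof}

\section{Contracting correspondences}\label{s.5}
In this section, we work with spaces and extend Varshavsky's theorem on
contracting correspondences \cite[Theorem 2.1.3]{Var} to our coefficients, under a
slightly stronger contraction hypothesis.

\begin{Construction}\label{c.P}
Let $X$ be a space, let $Z\subset X$ be an effective Cartier divisor, and let
$j\colon U\to X$ be the complement. Put $Z_i=p_i^{-1}(Z)\subset X\times X$. Let
$\rho\colon P\to X\times X$ be the space of lines in
$\mathcal{O}(Z_1)\oplus\mathcal{O}(Z_2)$ containing the canonical section. If $Z$
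is defined by a function $z$, then
\[P=\{(x_1,x_2,[t_1:t_2])\mid t_1z(x_2)=t_2z(x_1)\}.\]
The morphism $\rho$ is proper and is an isomorphism outside $Z\times Z$. Let
$P_0\simeq Z\times X$ be the closed subspace $t_1=0$. We have open immersions
\[U\times U\xrightarrow{\ \gamma\ }P-P_0\xrightarrow{\ \alpha\ }P.\]
The complement of $\gamma$ lies over $X\times Z$. The diagonal lifts to
$\tilde\Delta\colon X\to P-P_0$, given by $[1:1]$.
\end{Construction}

\begin{Lemma}\label{l.corner}
For $G_1,G_2\in D(U)$, the object $\alpha_*\gamma_!(G_1\boxtimes G_2)$ vanishes on
$\rho^{-1}(Z\times Z)$.
\end{Lemma}

\begin{proof}
By Lemma \ref{l.red}, we may assume $G_i\in D^b_c(U,\F_\ell)$. The assertion is
trivial outside $P_0$ and is \'etale local. We may thus assume that $X$ is an
affine scheme, that $Z$ is defined by a function $z$, and work in the chart
\[Q=\{(x_1,x_2,t)\mid z(x_1)=ts\},\qquad s=z(x_2).\]
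Let $j_s$ and $j_t$ denote the inclusions of the loci $s\ne0$ and $t\ne0$, and
their restrictions. We must show that $j_{s!}j_{t*}\to j_{t*}j_{s!}$ is an
isomorphism on $G_1\boxtimes G_2$. By Verdier duality, it is equivalent to show
that $j_{t!}j_{s*}\to j_{s*}j_{t!}$ is an isomorphism on $H_1\boxtimes H_2$, where
$H_i=\DD G_i$. In other words, we must show that
$j_{s*}j_{t!}(H_1\boxtimes H_2)$ vanishes on the locus $s=t=0$.

The restriction of this complex to $s=0$ is obtained by taking the inertia
cohomology of the nearby cycles for $s\colon Q\to\A^1$. Hence it suffices to show
that these nearby cycles vanish on $t=0$. We have
\[Q=\tilde X\times_{\A^1}X,\qquad \tilde X=\{(x_1,t,s)\mid z(x_1)=ts\},\]
and $s\colon \tilde X\to\A^1$ is the deformation of $X$ to the normal cone of $Z$.
Over $s\neq0$, the complex $j_{t!}(H_1\boxtimes H_2)$ is the exterior product over
$\A^1$ of the pullback of $j_!H_1$ to $\tilde X$ and of $H_2$. By Gabber's
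K\"unneth formula for nearby cycles \cite[Th\'eor\`eme 4.7]{Illusie}, its complex
of nearby cycles is
\[\mathrm{sp}_Z(j_!H_1)\boxtimes \Psi_z(H_2),\]
where $\mathrm{sp}_Z$ is Verdier's specialization. The restriction of
$\mathrm{sp}_Z(L)$ to the zero section $t=0$ is $L|_Z$ (\cite[(SP5)]{Verdier}; see
also \cite[Section 1.4]{Var}). For $L=j_!H_1$ this is zero.
\end{proof}

\begin{Definition}
Let $b\colon B\to X\times X$ be a correspondence of spaces and let $Z\subset X$ be
a closed subspace with ideal $I$. We say that $b$ \emph{contracts toward} $Z$ if
$b_1^{-1}I\cdot\mathcal{O}_B\subset (b_2^{-1}I\cdot\mathcal{O}_B)^2$.
\end{Definition}

In this case $b_2^{-1}(Z)\subset b_1^{-1}(Z)$. Moreover, the ideal generated by $I$
on $\Fix(b)$ equals its square. Hence $\Fix_Z(b)=e^{-1}(Z)$ is open and closed in
$\Fix(b)$.

\begin{Proposition}\label{p.contr}
Assume that $b$ contracts toward $Z$. Let $F\in D_c(X)$ with $F|_Z=0$ and let $u$ be
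a $b$-morphism on $F$. Then $\tr(u)$ vanishes on $\Fix_Z(b)$.
\end{Proposition}

\begin{proof}
Removing a closed subspace from $B$, we may assume $\Fix(b)=\Fix_Z(b)$. Put
$U=X-Z$ and $B^\circ=b_1^{-1}(U)$. Then $b$ restricts to
$b^\circ\colon B^\circ\to U\times U$. Since $b_1^*F$ is extended by zero from
$B^\circ$, $b$-morphisms on $F$ correspond bijectively to $b^\circ$-morphisms on
$F|_U$.

Let $X'$ be the blow-up of $X$ along $Z$ and let $B'$ be the schematic closure of
$B^\circ$ in $B\times_{X\times X}(X'\times X')$. The extension by zero of $F|_U$ to
$X'$ carries a morphism $u'$ extending $u|_{B^\circ}$, and the pushforward of $u'$
is $u$. By Theorem \ref{t.lv} we may replace $(X,B)$ by $(X',B')$. Thus we may
assume that $Z$ and $b_2^{-1}(Z)$ are effective Cartier divisors.

We use Construction \ref{c.P}. Locally $z\circ b_1=t\cdot(z\circ b_2)$ for a unique
function $t$, and $t$ is divisible by $z\circ b_2$. The formula $[t:1]$ defines a
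lift $\tilde b\colon B\to P$ of $b$, and $\tilde b^{-1}(P-P_0)=B^\circ$. Since
$\tilde\Delta$ avoids $P_0$ and $b^\circ$ has no fixed points, the images of
$\tilde b$ and $\tilde\Delta$ are disjoint.

Put $H=\DD F\boxtimes F$ and let $j_1\colon U\times X\to X\times X$ be the
inclusion. The object $H$ vanishes on $X\times Z$, so that $H\simeq \rho_*\rho^*H$.
As $\DD F\simeq j_*\DD(F|_U)$, Corollary \ref{c.kun} gives
$H\simeq j_{1*}j_1^*H$. We claim that
\[\rho^*H\to\alpha_*\alpha^*\rho^*H\simeq\alpha_*\gamma_!(H|_{U\times U})\]
is an isomorphism. Outside $\rho^{-1}(Z\times Z)$ this is the preceding
isomorphism. On $\rho^{-1}(Z\times Z)$ the source vanishes, and so does the target
by Lemma \ref{l.corner}.

It follows that restriction to $U\times U$ induces isomorphisms
\[\Hom(\tilde b_!\Lambda,\rho^*H)\xrightarrow{\ \sim\ }
\Hom(b^\circ_!\Lambda,H|_{U\times U})\xleftarrow{\ \sim\ }\Hom(b_!\Lambda,H).\]
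Hence $[u]=\rho_*\tilde u$ for some $\tilde u\colon\tilde b_!\Lambda\to\rho^*H$.
Restriction along $\tilde\Delta$ gives a natural transformation
$\Delta^*\rho_*\to\tilde\Delta^*$, and thus a commutative square
\[\xymatrix@C=3.5em{
\Delta^*b_!\Lambda\ar[r]^-{\Delta^*[u]}\ar[d] & \Delta^*\rho_*\rho^*H\ar[d]^{\simeq}\\
\tilde\Delta^*\tilde b_!\Lambda\ar[r]^-{\tilde\Delta^*\tilde u} & \tilde\Delta^*\rho^*H.}\]
The lower left term is zero. Therefore $\Delta^*[u]=0$ and $\tr(u)=0$.
\end{proof}

\section{Trace formula}\label{s.6}
In this section, we prove Deligne's conjecture. Let $k=\overline\F_q$. For a stack
defined over $\F_q$, we let $\Fr$ denote its geometric Frobenius endomorphism,
which is finite.

\begin{Construction}\label{c.naive}
Let $b\colon B\to X\times X$ be a correspondence of stacks, let $F\in D_c(X)$, and
let $u$ be a $b$-morphism on $F$. If $b_1$ is proper, then by Theorem
\ref{t.proper} $u$ induces an endomorphism
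\[R\Gamma_c(X,F)\to R\Gamma_c(B,b_1^*F)\xrightarrow{u}R\Gamma_c(B,b_2^!F)\to R\Gamma_c(X,F)\]
of a dualizable object of $\cC$.

Assume that $b_2$ is quasi-finite. By (d), passing to the reduced substack does not
change $D$. Thus, by base change, the stalk of $b_{2!}b_1^*F$ at $x\in X(k)$ is the
colimit of $b_1^*F$ over the finite groupoid $b_2^{-1}(x)(k)$. For
$y\in\Fix(b)(k)$ with image $x$ in $X(k)$, we obtain an endomorphism
\[u_y\colon F_x\simeq F_{b_1(y)}\to (b_{2!}b_1^*F)_x\xrightarrow{u}F_x,\]
functorial in $y$. If $\Fix(b)(k)$ is a finite groupoid, the traces $\Tr(u_y)$
define a class in $H^0(\Fix(b)(k),\Lambda)$.
\end{Construction}

\begin{Theorem}\label{t.deligne}
Let $b\colon B\to X\times X$ be a correspondence of stacks defined over $\F_q$, with
$b_1$ proper and $b_2$ quasi-finite. Put $b^{(m)}=(\Fr^mb_1,b_2)$. There exists
$m_0$, depending only on $b$, such that for $m\ge m_0$ the groupoid
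$\Fix(b^{(m)})(k)$ is finite and
\[\Tr(u\mid R\Gamma_c(X,F))=\int_{y\in\Fix(b^{(m)})(k)}\Tr(u_y)\]
for every $F\in D_c(X)$ and every $b^{(m)}$-morphism $u$ on $F$. For $b=\Delta$ we
can take $m_0=1$.
\end{Theorem}

\begin{proof}
We first assume that $X$ and $B$ are spaces. By Nagata compactification
\cite{CLO}, we can choose over $\F_q$ a correspondence
$\bar b\colon\bar B\to\bar X\times\bar X$ of proper spaces extending $b$, with $B$
dense in $\bar B$. Let $Z=\bar X-X$ and let $I$ be its ideal. Since $b_1$ is
proper, $\bar b_1^{-1}(X)=B$. Hence $\bar b_2^{-1}(Z)\subset\bar b_1^{-1}(Z)$ as
sets. Choose $N\ge1$ such that
\[(\bar b_1^{-1}I\cdot\mathcal{O}_{\bar B})^N\subset \bar b_2^{-1}I\cdot\mathcal{O}_{\bar B}\]
and such that the fibers of $b_2$ have length $\le N$. Let $m$ satisfy $q^m\ge 2N$.
For $b=\Delta$ we can take $N=1$, and every $m\ge1$ is allowed.

The pullback of $I$ by $\Fr^m$ is contained in $I^{q^m}$. Thus $\bar b^{(m)}$
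contracts toward $Z$. Let $\bar F$ be the extension of $F$ by zero and let $\bar u$
be the $\bar b^{(m)}$-morphism extending $u$. By Theorem \ref{t.lv} and Proposition
\ref{p.contr}, the space $\Fix(b^{(m)})$ is open and closed in the proper space
$\Fix(\bar b^{(m)})$, and
\[\Tr(u\mid R\Gamma_c(X,F))=\Tr(\bar u\mid R\Gamma(\bar X,\bar F))
=\int_{\Fix(b^{(m)})}\tr(u).\]

Let $y\in\Fix(b^{(m)})(k)$ and $x=b_2(y)$. In the strictly local ring of $B$ at $y$,
the ideal generated by $b_2^{-1}\mathfrak{m}_x$ contains $\mathfrak{m}_y^N$. The
ideal generated by $(\Fr^mb_1)^{-1}\mathfrak{m}_x$ is contained in
$\mathfrak{m}_y^{q^m}$, because $\Fr^mb_1=b_1\Fr^m$. Remove from $B$ the points of
$b_2^{-1}(x)$ other than $y$. Then $b^{(m)}$ contracts toward $\{x\}$, and $y$ is
the only fixed point over $x$. In particular $y$ is isolated in $\Fix(b^{(m)})$. By
Lemma \ref{l.add} and Proposition \ref{p.contr}, the component of $\tr(u)$ at $y$
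equals that of $\tr(u_{\{x\}})$. The morphism $u_{\{x\}}$ is the pushforward of
$u_y$ along the inclusions of $x$ and $y$. Hence this component is $\Tr(u_y)$, by
Theorem \ref{t.lv}. This proves the theorem for spaces.

In general, let $\pi\colon X\to X_0$ and $B\to B_0$ be the coarse spaces, and let
$b_0\colon B_0\to X_0\times X_0$ be the induced correspondence. It satisfies the
hypotheses of the theorem, and we take the bound $m_0$ attached to it. The object
$\pi_!F$ is constructible by Theorem \ref{t.cons}. By the case of spaces,
\[\Tr(u\mid R\Gamma_c(X,F))=\Tr(\pi_!u\mid R\Gamma_c(X_0,\pi_!F))
=\sum_{y_0\in\Fix(b_0^{(m)})(k)}\Tr((\pi_!u)_{y_0}).\]
Fix $y_0$, with image $x_0\in X_0(k)$. Let $\cG_{y_0}\subset B$ and
$\cG_{x_0}\subset X$ be the reduced fibers, which are finite groupoids. By base
change, $(\pi_!F)_{x_0}\simeq R\Gamma(\cG_{x_0},F)$, and $(\pi_!u)_{y_0}$ is induced
by the restriction of $u$ to the correspondence
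$\cG_{y_0}\to\cG_{x_0}\times\cG_{x_0}$. By Example \ref{e.zero}, its trace is the
integral of $\Tr(u_y)$ over the fixed groupoid of this correspondence. The disjoint
union of these groupoids is $\Fix(b^{(m)})(k)$.
\end{proof}

\begin{Corollary}[Grothendieck-Lefschetz formula]\label{c.GL}
Let $X$ be a stack defined over $\F_q$, let $F\in D_c(X)$, and let
$u\colon\Fr^*F\to F$ be a map. Then
\[\Tr(u\mid R\Gamma_c(X,F))=\int_{x\in X(\F_q)}\Tr(u_x\mid F_x).\]
\end{Corollary}

\begin{proof}
Take $b=\Delta$ and $m=1$. The groupoid of fixed points of $\Fr$ is $X(\F_q)$.
\end{proof}

We make the right-hand side explicit for the constant sheaf in Morava $E$-theory.
Homomorphisms from $\Z_\ell^n$ are understood to be continuous.

\begin{Corollary}\label{c.E}
Let $\cC$ be the category of $K(n)$-local $E_n$-modules and let $X$ be a separated
Deligne-Mumford stack of finite type over $\F_q$. Then $R\Gamma_c(X_k,E_n)$ is a
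perfect $E_n$-module, and
\[\Tr(\Fr\mid R\Gamma_c(X_k,E_n))=\sum_{x\in X(\F_q)/\simeq}
\frac{\#\Hom(\Z_\ell^n,\Aut(x))}{\#\Aut(x)}.\]
\end{Corollary}

\begin{proof}
Dualizable objects of $\cC$ are perfect $E_n$-modules \cite[Proposition
10.11]{Mathew}, so the first assertion follows from Theorem \ref{t.cons}. By
Corollary \ref{c.GL}, both sides of the formula are sums over the rational points of
the coarse space of the corresponding quantities for the reduced fibers. We may
therefore assume that $X_k$ is a finite groupoid $A$. Then
$R\Gamma_c(A,E_n)\simeq E_n^A$.

The ring $\pi_0E_n$ is a domain of characteristic zero, so the trace can be computed
as a supertrace on $E_n^*(A)$ after extending scalars to a field containing
$\pi_0E_n$. By the character theorem of Hopkins, Kuhn and Ravenel \cite[Theorem
C]{HKR}, for a suitable such field $L$, the odd part vanishes and the even part
becomes the space of $L$-valued functions on the set of isomorphism classes of the
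groupoid
\[A'=\{(x,\varphi)\mid x\in A,\ \varphi\colon\Z_\ell^n\to\Aut(x)\}.\]
This identification is functorial in $A$. Hence the trace is the number of
isomorphism classes of $A'$ fixed by $\Fr$.

Consider such a class, with automorphism group $G$. The part of the fixed groupoid
lying over it is the quotient of $G$ by a twisted conjugation action of $G$, and
thus has mass $1$. The trace is therefore the mass of the fixed groupoid of $\Fr$ on
$A'$. This groupoid consists of the pairs $(x,\varphi)$ with $x\in X(\F_q)$ and
$\varphi\colon\Z_\ell^n\to\Aut(x)$. Its mass is the right-hand side of the formula.
\end{proof}

\begin{Example}
Let $X=\mathcal{M}_{1,1}$, let $\ell=2$, and let $q$ be prime to $6$. Every
stabilizer has even order, and $H^i(X_k,\F_2)$ is nonzero for infinitely many $i$.
By Corollary \ref{c.E}, the module $R\Gamma_c(X_k,E_n)$ is perfect. The $2$-part of
the stabilizer is $\mu_4$ at $j=1728$ and $\mu_2$ elsewhere. The trace of Frobenius
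is therefore
\[2^n(q-1)+\gcd(4,q-1)^n.\]
\end{Example}

\end{document}
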